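# Sharp Bounds for the Reconfiguration of Hamiltonian Cycles in Rectangular Grid Graphs, with an Extension to Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be an $m\times n$ grid graph with $m\le n$. Kazazi proved that any two Hamiltonian cycles of $G$ are joined by at most $n^2m$ valid double-switch moves. We show that the number of moves needed in the worst case is $m^2(3n-m)/24+O(mn)$. We also show that $O(m^2n)$ moves suffice when only two local double-switch moves, the *flip* and the *transpose*, are allowed. This answers a question of Nishat and Whitesides.

For Hamiltonian paths we obtain the bound $O(m^2n)$ using flips, transposes and *backbite* moves. When $mn$ is even, we prove that backbite moves alone connect all Hamiltonian paths of $G$.

## Introduction

A reconfiguration problem asks whether one solution of a combinatorial problem can be turned into another by small steps, each of which again yields a solution. For Hamiltonian cycles in general graphs this is computationally hard [14]. We study it on the *$m\times n$ grid graph* $G$, the subgraph of the square lattice induced by a rectangular array of $m$ by $n$ points. Throughout, $2\le m\le n$. The graph $G$ has a Hamiltonian cycle exactly when $mn$ is even [2].

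**Moves on cycles.** The unit-square faces of $G$ are its *boxes*. A box is *switchable* in a subgraph $H$ if $H$ contains two opposite edges of the box and neither of the other two. To *switch* the box is to exchange these two pairs of edges. A *double-switch move* is a succession of two switches. It is *valid* if it takes a Hamiltonian cycle to a Hamiltonian cycle.

Nishat and Whitesides [9] introduced two local double-switch moves.

- **Flip.** Let $X=abcd$ and $Y=dcef$ be adjacent boxes. Suppose $H$ contains the edge $ab$ and the path $fdce$, but not $fe$. Switching $X$ and then $Y$ replaces these by the path $adcb$ and the edge $fe$.
- **Transpose.** Let $X=abcd$, $Y=cbef$ and $Z=cfgk$ be three consecutive boxes around the vertex $c$, with $X$ and $Z$ switchable. Suppose $H$ contains the path $abefcd$ and the edge $kg$. Switching $X$ and $Z$ replaces these by the edge $ad$ and the path $kcbefg$.

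We say that the move *involves* the boxes named in its definition. Each move lifts two or four consecutive vertices out of $H$ and inserts them into another edge. So it is always valid, on Hamiltonian paths as well as on cycles. Its inverse is a move of the same kind.

Kazazi [3, Theorem I.1], [4] proved that any two Hamiltonian cycles of $G$ are joined by at most $n^2m$ valid double-switch moves. Some of the moves in that proof switch two boxes that are far apart. Kazazi conjectured that the order $n^2m$ is best possible [3, Conjecture 6.4]. Kazazi also conjectured, following a question of Nishat and Whitesides, that flips and transposes suffice [3, Conjecture 6.14]. We settle both conjectures.

**Theorem I.1.** Let $mn$ be even. Let $D(m,n)$ be the least number such that any two Hamiltonian cycles of the $m\times n$ grid graph are joined by at most $D(m,n)$ valid double-switch moves. Then
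$$\left|D(m,n)-\frac{m^2(3n-m)}{24}\right|\le 3mn .$$

For example, $D(n,n)=n^3/12+O(n^2)$ for even $n$. The conjectured order $n^2m$ is correct when $n/m$ is bounded, and it is wrong when $n/m\to\infty$.

**Theorem I.2.** Any two Hamiltonian cycles of the $m\times n$ grid graph are joined by at most $\frac58m^2n+2mn$ flips and transposes.

By Theorem I.1, the order $m^2n$ in Theorem I.2 cannot be improved.

**Moves on paths.** Let $v_1,\dots,v_r$ be a Hamiltonian path, and let $v_i$ be a neighbour of $v_1$ in $G$, with $3\le i\le r$. The *backbite* move [8] adds $v_1v_i$ and removes $v_{i-1}v_i$. The result is the path $v_{i-1},\dots,v_1,v_i,\dots,v_r$. Backbites may be made at either end, and they are invertible. By [3, Theorem 5.9], any two Hamiltonian paths of $G$ are joined by at most $n^2m+7n^2+10mn+31n$ switches, double-switches and backbites.

**Theorem I.3.** Let $P$ and $P'$ be Hamiltonian paths of the $m\times n$ grid graph.

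(a) They are joined by at most $\frac58m^2n+8mn$ flips, transposes and backbites.

(b) If $mn$ is even, they are joined by $O(m^3n^2)$ backbites, with no other moves.

**Motivation.** Hamiltonian paths and cycles of grids model compact polymers, and they are sampled by Markov chains whose transitions are moves like those above. Such a chain can converge to the uniform distribution only if it is irreducible. Oberdorf et al. [11] ran the backbite chain on the square lattice and noted that its ergodicity was unproved. Theorem I.3(b) proves irreducibility of this chain for every rectangle with an even number of vertices. Our proof of (b) does not cover the case where $m$ and $n$ are both odd.

**Related work.** Flips and transposes were shown to connect the so-called 1-complex cycles in [9]. Reconfiguration of 1-complex paths is treated in [10]. Backbite connectivity is known for graphs that contain the square of a Hamiltonian path [5] and for graphs that satisfy Ore's condition [6]. Neither class contains the large grids.

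Several of our tools are borrowed.

- The height function of Section 1 is that of square ice, a relative of Thurston's height function for tilings [15]. Sheffield [13] used it to study switches on 2-factors, Hamiltonicity and sampling in grid graphs. See also Umans and Lenhart [16].
- The Hamiltonian cycle that runs around a spanning tree is a well-known construction; see for instance [1].
- Reconfiguring a spanning tree by moving leaves goes back at least to Lovász [7]. We need a faster procedure that is special to grids.
- The set of reachable end-vertices in Section 4 is Pósa's [12]. Closing a corner-to-corner path with an extra row is taken from [3].

The proofs below use no theorem from these papers.

Section 1 introduces heights and flat cycles. Section 2 proves Theorem I.2 and the upper bound in Theorem I.1. Section 3 proves the lower bound. Section 4 proves Theorem I.3.

## 1 Structural properties of Hamiltonian cycles on grid graphs

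**Notation.** In Sections 1–3, $mn$ is even. We place $G$ on the points $(x,y)$ with $0\le x<p$ and $0\le y<q$, where $\{p,q\}=\{m,n\}$ and **$q$ is even**.

Let $[x,y]$ be the unit square with lower-left corner $(x,y)$. It is *even* or *odd* according to the parity of $x+y$. The *ring* of $G$ consists of the squares $[x,y]$ with $-1\le x\le p-1$ and $-1\le y\le q-1$ that are not boxes of $G$. From now on, a *square* is a box or a member of the ring. Two squares are *neighbours* if they share an edge. Put
$$N=(m-1)(n-1),\qquad \Lambda=\frac{m^2(3n-m)}{24}.$$
Thus $N$ is the number of boxes.

### 1.1 The height function

**Definitions.** Let $F$ be a *2-factor* of $G$, that is, a spanning subgraph with all degrees equal to two. Its *height function* $h=h_F$ is defined on squares by $h([-1,-1])=0$ and the following rule. If an even square $X$ and an odd square $Y$ share an edge, then
$$h(Y)-h(X)=\begin{cases}+1&\text{if the edge is horizontal and in }F,\text{ or vertical and not in }F,\\-1&\text{otherwise.}\end{cases}\tag{1}$$

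To see that $h$ exists, it suffices to check that the increments around each vertex of $G$ sum to zero. Go around the vertex in the direction that crosses vertical edges from even squares to odd squares. Each of the two edges in $F$ contributes $-1$, and each of the other two contributes $+1$.

The height of a square has the same parity as the square. Let
$$\delta([x,y])=\min(x+1,\ y+1,\ p-1-x,\ q-1-y)$$
be the distance from $[x,y]$ to the ring. The following facts are immediate from (1).

**Observation 1.1.** Let $F$ be a 2-factor of $G$.

(a) The heights on the ring do not depend on $F$. They are as follows.

| Part of the ring | Even squares | Odd squares |
|---|---|---|
| top and bottom rows | $0$ | $1$ |
| left column | $0$ | $-1$ |
| right column, $p$ even | $0$ | $-1$ |
| right column, $p$ odd | $2$ | $1$ |

In particular, $|h(X)|\le\delta(X)+2$ for every box $X$.

(b) A box is switchable if and only if its four neighbours have the same height, that is, if and only if it is a local maximum or a local minimum. Switching it lowers a maximum by 2 or raises a minimum by 2. No other height changes.

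(c) The two edges of $F$ on an even local maximum or an odd local minimum are vertical. On an odd local maximum or an even local minimum they are horizontal. $\square$

**Lemma 1.2.** Let $V=\sum_X\delta(X)$, summed over all boxes. Then $2\Lambda-mn/2\le V\le2\Lambda$.

*Proof.* Let $g(z)=(m-z)(n-z)$ for $0\le z\le m$, and let $g(z)=0$ for $z>m$. Exactly $g(2i+1)$ boxes have $\delta\ge i+1$, so $V=\sum_{i\ge0}g(2i+1)$. Since $g$ is convex and nonincreasing,
$$\tfrac12\int_1^\infty g\ \le\ V\ \le\ \tfrac12\int_0^\infty g=2\Lambda .$$
Finally, $\int_0^1g\le mn$. $\square$

### 1.2 Flat cycles

**Definitions.** A Hamiltonian cycle is *flat* if every box has height $-1$, $0$ or $1$.

Group the rows of vertices into pairs $\{0,1\},\{2,3\},\dots$. Group the columns in the same way, except that the last group has three columns if $p$ is odd. This divides the vertices of $G$ into *blocks* of size $2\times2$ or $3\times 2$. Let $F_0$ be the 2-factor formed by the boundary cycles of the blocks.

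A *connector* is an odd box that is not contained in a block. Each connector joins two adjacent blocks and is switchable in $F_0$. Distinct connectors share no edge. Taking the blocks as vertices and the connectors as edges gives a $\lfloor p/2\rfloor\times q/2$ grid graph $\Gamma$. For a set $S$ of connectors, let $F_S$ be the result of switching the members of $S$ in $F_0$.

**Lemma 1.3.** The graph $F_S$ is a Hamiltonian cycle if and only if $S$ is a spanning tree of $\Gamma$. Every flat Hamiltonian cycle is of this form.

*Proof.* Take the union of the closed rectangles spanned by the blocks and the closed connectors in $S$. This region is a thickening of the plane graph $(V(\Gamma),S)$, and its boundary is $F_S$. The boundary is a single closed curve exactly when that graph is connected and has no cycle. This proves the first statement.

Let $H$ be flat. Then every even box has height 0. Each edge of $G$ lies on exactly one odd square, so we may compare $H$ with $F_0$ on one odd square at a time.

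The four neighbours of a connector have height 0. So the connector is switchable, and on its edges $H$ agrees either with $F_0$ or with the switch of $F_0$.

Any other odd square is in the ring, or else $p$ is odd and it is a box $[p-2,y]$ with $y$ even. Such a box has height 1, because its right neighbour has height 2. We now know the heights on both sides of all remaining edges, and (1) gives the following.

- An edge of $G$ on an odd ring square is in $H$, unless $p$ is odd and the edge is on the right side of $G$. In that case it is not in $H$.
- For $p$ odd and $y$ even, the box $[p-2,y]$ has its top, bottom and right edges in $H$, and not its left edge.

Both statements agree with $F_0$. Hence $H=F_S$ for some $S$. $\square$

## 2 Reconfiguration algorithm for Hamiltonian cycles

**Overview of the strategy.** We first flatten the cycle using flips. We then bring its spanning tree to a canonical form using transposes. The two stages are Propositions 2.1 and 2.2, proved in Sections 2.1 and 2.2.

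**Proposition 2.1 (Flattening algorithm).** Every Hamiltonian cycle of $G$ can be made flat by at most $\Lambda/2+N$ flips.

**Proposition 2.2 (Combing algorithm).** There is a Hamiltonian cycle $H_{\rm can}$ of $G$ that can be reached from every flat Hamiltonian cycle by at most $m^2n/4$ transposes.

*Proof of Theorem I.2.* We have $\Lambda\le m^2n/8$. So every Hamiltonian cycle reaches $H_{\rm can}$ in at most $\frac5{16}m^2n+mn$ moves. Apply this to both cycles and invert the second sequence. $\square$

*Proof of the upper bound in Theorem I.1.* Flatten the two cycles to $F_S$ and $F_{S'}$. If $S\ne S'$, add to $S$ a connector of $S'\setminus S$, and remove a connector of $S\setminus S'$ from the cycle this creates in $\Gamma$. The result is a spanning tree, so by Lemma 1.3 this is a valid double-switch move. Fewer than $mn/4$ such moves turn $S$ into $S'$. The total is at most $\Lambda+2N+mn/4\le\Lambda+3mn$. $\square$

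### 2.1 The flattening algorithm

**Lemma 2.3.** Let $H$ be a Hamiltonian cycle that is not flat, and let $M$ be a box height of largest absolute value. Then there is a flip on boxes $X$ and $Y$ with $h(X)=M$ and $|h(Y)|=|M|-1$. It lowers both heights by 2 if $M>0$, and raises both by 2 if $M<0$. If $M=2$, then $X$ and $Y$ are in the same row.

*Proof.* Since $|M|\ge2$, no square has height exceeding $|M|$ in absolute value. So every box of height $M$ is a local maximum if $M>0$, and a local minimum if $M<0$. These boxes are switchable, and they all have the same parity. By Observation 1.1(c), their edges in $H$ are either all vertical or all horizontal.

If the edges are vertical, let $X$ be a leftmost box of height $M$, and let $Y$ be its left neighbour. If they are horizontal, let $X$ be a lowest box of height $M$, and let $Y$ be the square below it. In both cases the edge between $X$ and $Y$ is in $H$, and $|h(Y)|=|M|-1$.

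We claim that $Y$ is a box and that $X$ is its only neighbour of height $M$. The other neighbours of $Y$ lie further left than $X$ in the vertical case, and lower than $X$ in the horizontal case. So none of them is a box of height $M$, and only the ring needs to be examined.

*CASE 1: $M=2$.* The edges are vertical and $h(Y)=1$. The left column of the ring has no positive height, so $Y$ is a box. Ring squares of height 2 occur only in the right column, which contains no neighbour of $Y$. End of Case 1.

*CASE 2: $M=-2$.* The edges are horizontal and $h(Y)=-1$. The bottom row of the ring has no negative height, so $Y$ is a box. No ring square has height $-2$. End of Case 2.

*CASE 3: $|M|\ge3$.* We have $|h(Y)|\ge2$, while $|h|\le1$ on the left column and the bottom row of the ring. So $Y$ is a box. No ring square has height $M$. End of Case 3.

By the claim, the other three neighbours of $Y$ have height $M-2$ if $M>0$, and $M+2$ if $M<0$. Switching $X$ gives $X$ this height too, so $Y$ becomes switchable. The edge between $X$ and $Y$ has just been removed. Therefore the two edges of $Y$ perpendicular to it are in $H$, and the edge opposite to it is not. This is the configuration of a flip. The changes of height follow from Observation 1.1(b). $\square$

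*Proof of Proposition 2.1.* Apply Lemma 2.3 until the cycle is flat. The value of $|M|$ never increases.

A flip with $|M|\ge3$ reduces $\sum_X|h(X)|$, summed over boxes, by 4. Let $\phi_3$ be the number of these flips. A flip with $|M|=2$ reduces the sum by 2, and it reduces the number of boxes with $|h|=2$ by one. Let $\phi_2$ be the number of these flips, so that $\phi_2\le N$.

By Observation 1.1(a), $4\phi_3+2\phi_2\le V+2N$. Hence $\phi_3+\phi_2\le V/4+N$, which is at most $\Lambda/2+N$ by Lemma 1.2. $\square$

### 2.2 The combing algorithm

**Definitions.** A *cell* is a box whose four vertices lie in four different blocks. The cells correspond to the bounded faces of $\Gamma$, and each cell has four connectors as its neighbours. The cells form a $(\lfloor p/2\rfloor-1)\times(q/2-1)$ array.

Let $S$ be a spanning tree of $\Gamma$. By planar duality, the connectors outside $S$ form a spanning tree of the dual of $\Gamma$. Root this tree at the outer face. Each cell then *points* left, right, up or down, across the connector that leads to its parent. Conversely, every choice of pointers without a directed cycle comes from a spanning tree $S$. A cell is *free* if no cell points to it.

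**Lemma 2.4.** The pointer of a free cell can be turned through a right angle, in either direction, by one transpose. All other pointers stay the same.

*Proof.* Let $Y$ be the cell, let $X$ be the connector it points across, and let $Z$ be the connector in the new direction. Since $Y$ is free, its three connectors other than $X$ are in $S$. So $F_S$ contains the three edges of $Y$ that are not on $X$. The boxes $X$ and $Z$ are switchable and meet at a corner of $Y$. This is the configuration of a transpose, which puts $X$ into $S$ and takes $Z$ out. The new pointers have no directed cycle, because nothing points to $Y$. $\square$

*Proof of Proposition 2.2.* The array of cells can be treated in the same way in either direction, so we assume that $p\le q$. Otherwise exchange rows and columns in what follows. A row then contains $L\le m/2-1$ cells. Let $H_{\rm can}$ be the cycle in which every cell points left.

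By Lemma 2.4, a free cell can be made to point left or right with at most two transposes. When we reverse a horizontal pointer, we always turn it through the upward direction.

Start from a flat cycle, which has the form $F_S$ by Lemma 1.3. We *treat* the cells one at a time and maintain two conditions.

(i) Every treated cell points left or right.

(ii) No untreated cell points to a treated cell.

A *run* is a maximal sequence of consecutive treated cells in a row. No two cells point at each other, so in a run the left-pointing cells come before the right-pointing cells. By (i) and (ii), the leftmost right-pointing cell of a run is free. We may reverse it and repeat. In this way a whole run can be made to point left, with each of its cells redirected at most once. Similarly, a whole run can be made to point right.

The algorithm is as follows.

- **Step 1.** Choose an untreated cell $Y$ to which no untreated cell points. One exists, since the pointers have no directed cycle.
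- **Step 2.** Make the run immediately to the left of $Y$, if any, point left. Make the run immediately to its right, if any, point right.
- **Step 3.** Now $Y$ is free. Make it point left and declare it treated. Conditions (i) and (ii) still hold. If an untreated cell remains, go to Step 1.
- **Step 4.** Each row is now a single run. Make it point left.

Treating one cell redirects at most $L$ cells, and Step 4 redirects each cell at most once. There are at most $mn/4$ cells. So we use at most $2(L+1)\,mn/4\le m^2n/4$ transposes. $\square$

We record two properties of the algorithms for use in Section 4.

**Observation 2.5.** Apply the flattening and combing algorithms to a Hamiltonian cycle $H$.

(a) No move involves the box $[0,0]$.

(b) If $p\le q$ and $H$ contains the whole bottom side of $G$, then no move involves a box in the bottom row.

*Proof of (a).* The bottom edge of $[0,0]$ is in every Hamiltonian cycle, so this box always has height 0. The flips involve only boxes of nonzero height. The transposes involve only cells and connectors.

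*Proof of (b).* While the bottom side is in the cycle, the boxes in the bottom row have height 0 or 1. So the box $X$ of Lemma 2.3 is not among them. Neither is $Y$, since either $Y$ is in the same row as $X$, or $h(Y)\ge2$, or $h(Y)\le-1$.

After flattening, the connectors in the bottom row are all in $S$, so no cell points across them. The combing algorithm never turns a pointer downward, and no cell lies in the bottom row. $\square$

## 3 Hamiltonian cycles that are far apart

A double-switch move changes the sum of the heights by at most 4. We prove the lower bound by constructing one cycle whose heights are close to $\delta$ and another whose heights are close to $-\delta$.

**Definitions.** Let $s=\lfloor(m-2)/4\rfloor$. For $0\le i\le s$, let $G_i$ be the grid graph on the vertices at distance at least $2i$ from the boundary of $G$. The ring of $G_i$ consists of the squares with $\delta=2i$. The shorter side of $G_s$ has between 2 and 5 vertices. Fix a Hamiltonian cycle $C_s$ of $G_s$, which exists by Lemma 1.3.

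Let $i<s$. When discussing $G_i$, we use coordinates in which its lower-left vertex is $(0,0)$. This translation preserves the parity of squares. Let $A$ be the boundary cycle of $G_i$, and let $B$ be the rectangular cycle just inside $A$. The cycle $B$ has two perfect matchings. Let $B^-$ be the one that contains the edge $(1,1)(2,1)$, and let $B^+$ be the other.

Each edge $dc$ of $B$ lies on a box $abcd$ whose opposite edge $ab$ is in $A$. For every edge $dc$ of $B^\pm$, replace $ab$ in $A$ by the path $adcb$. This gives a cycle $C_i^\pm$ through all vertices of $G_i$ outside $G_{i+1}$. Define the 2-factors
$$F^\pm=C_0^\pm\cup\dots\cup C_{s-1}^\pm\cup C_s .$$

**Lemma 3.1.** Let $\Delta=h_{F^+}-h_{F^-}$. Then $\Delta(X)\ge2\delta(X)-4$ for every box $X$.

*Proof.* Consecutive squares of the ring of $G_i$ are separated by edges that belong to neither 2-factor. So $\Delta$ is constant on this ring. The constant is 0 for $i=0$.

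Let $i<s$. In the coordinates of $G_i$, walk up from $[1,-1]$, in the ring of $G_i$, to $[1,1]$, in the ring of $G_{i+1}$. We cross the edges $(1,0)(2,0)$ and $(1,1)(2,1)$. The 2-factor $F^+$ contains only the first of these, so its height rises by 2. The 2-factor $F^-$ contains only the second, so its height falls by 2. By induction, $\Delta=4i=2\delta$ on the ring of $G_i$ for every $i\le s$.

A box with $\delta=2i+1$ and $i<s$ has a neighbour in the ring of $G_i$. It therefore has $\Delta\ge4i-2=2\delta-4$. The remaining boxes are those of $G_s$. They have $\delta\le2s+2$, and they have $\Delta=4s$ because $F^+$ and $F^-$ agree on $G_s$. $\square$

**Lemma 3.2.** Each of $F^+$ and $F^-$ can be turned into a Hamiltonian cycle by $s$ switches.

*Proof.* Let $i<s$, and use the coordinates of $G_i$. The vertex $(2,2)$ is a corner of $G_{i+1}$. So the next cycle inward contains both $(2,2)(3,2)$ and $(2,2)(2,3)$. The cycle $C_i^+$ contains $(2,1)(3,1)$, and the cycle $C_i^-$ contains $(1,2)(1,3)$.

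Thus $[2,1]$ is switchable in $F^+$, and $[1,2]$ is switchable in $F^-$. In each case the box has one edge on $C_i^\pm$ and one on the next cycle inward, so switching it merges them. The boxes for different values of $i$ share no edge. Switching all $s$ of them leaves a single cycle. $\square$

*Proof of the lower bound in Theorem I.1.* Let $H^+$ and $H^-$ be the Hamiltonian cycles given by Lemma 3.2. By Lemma 3.1 and Observation 1.1(b),
$$\sum_X\big(h_{H^+}(X)-h_{H^-}(X)\big)\ \ge\ 2V-4N-4s .$$
So at least $V/2-N-s$ double-switch moves are needed to join them. Since $N+s\le mn$, Lemma 1.2 shows that this is at least $\Lambda-\frac54mn$. $\square$

## 4 Reconfiguration algorithm for Hamiltonian paths

In this section $mn$ may be odd. We use backbites to move the end-vertices to positions where the path can be closed into a cycle, and then we apply Section 2. The first step is the following proposition, proved in Sections 4.1 and 4.2.

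**Proposition 4.1.** Let $P$ be a Hamiltonian path of $G$, and hold one end-vertex $t$ fixed. With at most $mn/2$ backbites, the other end-vertex can be moved:

(i) to the boundary of $G$;

(ii) to a neighbour of $t$, if $mn$ is even and $t$ is on the boundary;

(iii) to any prescribed corner of $G$, with at most one exception, if $mn$ is odd and $t$ is on the boundary.

### 4.1 Reachable end-vertices and pockets

Colour the vertices of $G$ properly in black and white, with the moving end-vertex black. It stays black under backbites. If $mn$ is even, then $t$ is white and two corners are black. If $mn$ is odd, then $t$ and all four corners are black.

**Definitions.** We build a set $R$ of black vertices, together with a Hamiltonian path $P_v$ from $v$ to $t$ for each $v\in R$. At the start, $R$ contains only the moving end-vertex of $P$, and its path is $P$. Whenever a backbite at $v$ in some $P_v$ produces an end-vertex $w\notin R$, add $w$ to $R$ and call the new path $P_w$. Stop when no such backbite exists.

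Each $P_v$ is reached from $P$ by at most $|R|-1\le mn/2$ backbites. Note that $t\notin R$.

Both edges changed by any of these backbites have their black end in $R$. So an edge whose black end is outside $R$ lies in all the paths $P_v$ or in none. A *door* is an edge of $P$ that joins a black vertex outside $R$ to a white vertex that has a neighbour in $R$.

**Lemma 4.2.** Let $u$ be a neighbour of $v\in R$. Then $u$ is incident on at most one door. If there is such a door, then $P_v$, read from $v$, traverses it starting at $u$.

*Proof.* The vertex that precedes $u$ on $P_v$ is either $v$ itself or the new end-vertex of the backbite that adds $vu$. In both cases it is in $R$. So only the edge that leaves $u$ can be a door. $\square$

**Definitions.** Let $G^\circ$ be the plane graph on the white vertices with the following edges.

- For each box, a *diagonal* joining its two white vertices.
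- For each black boundary vertex $z$, an *arc* joining the two neighbours of $z$ along the boundary, drawn around $z$ outside $G$.

The arcs form the outer cycle of $G^\circ$. Each bounded face contains exactly one black vertex $z$, together with the edges of $G$ at $z$, and has $\deg z$ sides. We identify $z$ with its face.

Call two faces *contiguous* if they share a diagonal. A *pocket* is a component, under contiguity, of the set of black vertices outside $R$. A white vertex is *enclosed* by a pocket $Q$ if all its neighbours in $G$ are in $Q$.

Let $\Omega$ be the open region that consists of the faces of $Q$, the diagonals between two such faces, and the enclosed white vertices that are not on the boundary of $G$. The region $\Omega$ is bounded by one or more closed walks in $G^\circ$. Each passage of one of these walks through a vertex is an *angle* of $Q$.

An angle between two arcs is *closed*. The closed angles occur exactly at the enclosed vertices on the boundary of $G$. Every other angle is *open*. Across a diagonal that bounds $\Omega$ lies a face of $R$, so the vertex of an open angle has a neighbour in $R$. By Lemma 4.2, an open angle contains at most one door.

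We attach five numbers to $Q$.

- $\beta$ is the number of boundary walks of $\Omega$.
- $\rho$ is the number of maximal sequences of consecutive arcs in those boundary walks that also contain a diagonal.
- $\gamma$ is the number of corners of $G$ in $Q$.
- $\tau$ is $1$ if $t\in Q$, is $-1$ if $t$ is enclosed by $Q$, and is $0$ otherwise.
- $\sigma$ is the number of open angles that contain no door.

**Lemma 4.3.** Every pocket satisfies $\sigma=4-2\beta-\rho-\gamma+\tau$.

*Proof.* Suppose $\Omega$ contains $I$ white vertices and $E$ diagonals. Let $\ell$ be the total length of its boundary walks, and let $j$ be the number of boundary vertices of $G$ in $Q$. Then $j$ is also the number of arcs in these walks.

Euler's formula gives $I-E+|Q|=2-\beta$. Counting sides of faces gives $2E+\ell=4|Q|-j-\gamma$. Eliminating $E$, we get
$$2|Q|=2I+\ell+j+\gamma-4+2\beta .\tag{2}$$

There are $j-\rho$ closed angles. So there are $\ell-j+\rho$ open angles and $I+j-\rho$ enclosed vertices. Count the edges of $P$ incident on $Q$, first by their black ends and then by their white ends. The moving end-vertex is in $R$, so only $t$ can contribute fewer than two edges among the vertices of $Q$ and the enclosed vertices. We obtain
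$$2|Q|-\tau=2(I+j-\rho)+(\ell-j+\rho-\sigma).\tag{3}$$
Subtracting (3) from (2) gives the formula. $\square$

### 4.2 Relocating an end-vertex

**Lemma 4.4.** The set $R$ contains a boundary vertex of $G$.

*Proof.* Suppose not, and consider the pockets that contain boundary vertices. Summed over these pockets, $\sum\gamma\ge2$ and $\sum\tau\le1$. Let $\pi$ be the number of white boundary vertices that have a neighbour in $R$.

*CASE 1: $\pi=0$.* All black boundary vertices lie in one pocket, and the outer cycle of $G^\circ$ is one of its boundary walks. Since $R\neq\emptyset$, it is not the only one. So $\beta\ge2$, and Lemma 4.3 gives $\sigma\le\tau-\gamma<0$, which is impossible. End of Case 1.

*CASE 2: $\pi\ge1$.* Each of the $\pi$ vertices has three neighbours, and only the interior one is in $R$. So it carries two open angles, each between an arc and a diagonal. At most one of them contains a door, and hence $\sum\sigma\ge\pi$.

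These $2\pi$ angles are exactly the ends of the maximal sequences of arcs. So $\sum\rho=\pi$. No boundary walk consists only of arcs, so each pocket under consideration has $\rho\ge1$. Lemma 4.3 now gives
$$\sigma\le2-\rho-\gamma+\tau\le\rho-\gamma+\tau .$$
Summing, we get $\pi\le\pi-1$, which is impossible. End of Case 2. $\square$

**Lemma 4.5.** If $t$ is on the boundary of $G$, then every pocket satisfies $\gamma\le\tau$.

*Proof.* For a contradiction, let $Q$ be a pocket with $\gamma-\tau\ge1$. Then $Q$ contains a corner or encloses $t$, so some arc bounds $\Omega$. By Lemma 4.4, not every arc does. Thus $\rho\ge1$. Lemma 4.3 gives $0\le\sigma\le3-2\beta-\rho$, and therefore
$$\beta=\rho=1,\qquad\sigma=0 .$$

So $\Omega$ has a single boundary walk, which is a sequence of arcs followed by a sequence of diagonals. Let $u_0,\dots,u_r$ be the vertices along the diagonals, where $r\ge1$. The angle at each of them contains a door, so they are distinct by Lemma 4.2. The other vertices of the walk are enclosed and occur once each. Hence the walk is a cycle, and the closure of $\Omega$ is a disc.

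The edges of $P$ incident on $Q$ form vertex-disjoint paths in this disc, which we call *strands*. They are subpaths of every $P_v$. Their ends are $u_0,\dots,u_r$, together with $t$ if $\tau\ne0$. If $\tau=-1$, then $t$ lies on the sequence of arcs. If $\tau=1$, extend the strand that ends at $t$ to the midpoint of the arc around $t$. Now all ends lie on the boundary of the disc.

At most one of $u_0,\dots,u_r$ is joined to $t$. So some strand joins $u_i$ to $u_{i'}$ with $i<i'$. Choose one with $i'-i$ minimal. Strands do not cross, so a vertex between $u_i$ and $u_{i'}$ would be joined to another such vertex. By minimality, $i'=i+1$.

Let $v\in R$ be the face across the diagonal $u_iu_{i+1}$. It is a neighbour in $G$ of both $u_i$ and $u_{i+1}$. By Lemma 4.2, the path $P_v$ traverses this strand starting at $u_i$, and it also traverses it starting at $u_{i+1}$. This is a contradiction. $\square$

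*Proof of Proposition 4.1.* Part (i) is Lemma 4.4.

For (ii), $t$ is white. If it had no neighbour in $R$, its neighbours would all lie in one pocket, because consecutive ones are contiguous. This pocket would have $\tau=-1<\gamma$, contrary to Lemma 4.5.

For (iii), all corners are black. A corner outside $R$ lies in a pocket with $\gamma\ge1$. By Lemma 4.5, this pocket contains $t$ and no second corner. So at most one corner is outside $R$. $\square$

### 4.3 Proof of Theorem I.3

Let $C$ be a Hamiltonian cycle, and let $\varepsilon$ be one of its edges. A backbite that adds $\varepsilon$ to the path $C-\varepsilon$ removes an edge of $C$ next to $\varepsilon$. Repeating this, we can move the missing edge to any position on $C$ with at most $mn$ backbites. We call this *shifting the gap*.

**Lemma 4.6.** Let $C'$ be obtained from a Hamiltonian cycle $C$ by a flip or a transpose. Then, for some edges $\varepsilon\in C$ and $\varepsilon'\in C'$, at most three backbites turn $C-\varepsilon$ into $C'-\varepsilon'$.

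*Proof.* A box lies entirely inside or entirely outside $C$. So two edges of $C$ on the same box are traversed in the same rotational sense around that box. This determines the vertex orders below. We use the labels from the Introduction.

For a flip, start from $C-ab$, and make the backbites that add $ad$ and $fe$:
$$a\cdots f\,d\,c\,e\cdots b\ \longrightarrow\ f\cdots a\,d\,c\,e\cdots b\ \longrightarrow\ c\,d\,a\cdots f\,e\cdots b .$$
The last path is $C'-bc$.

For a transpose, start from $C-kg$, and make the backbites that add $kc$, $da$ and $bc$:
$$\begin{aligned}k\cdots d\,c\,f\,e\,b\,a\cdots g\ &\longrightarrow\ d\cdots k\,c\,f\,e\,b\,a\cdots g\\ &\longrightarrow\ b\,e\,f\,c\,k\cdots d\,a\cdots g\\ &\longrightarrow\ f\,e\,b\,c\,k\cdots d\,a\cdots g .\end{aligned}$$
The last path is $C'-fg$. $\square$

*Proof of Theorem I.3.* We consider the two parities of $mn$ separately.

*CASE 1: $mn$ is even.* By Proposition 4.1(i), move one end-vertex of $P$ to the boundary. Hold it fixed, and by Proposition 4.1(ii) move the other end-vertex next to it. The path is now a Hamiltonian cycle $C$ with one edge removed. Shift the gap to the edge $\varepsilon_0=(0,0)(1,0)$, which lies in every Hamiltonian cycle. So far we have used at most $2mn$ backbites. In the same way, turn $P'$ into $C'-\varepsilon_0$.

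Join $C$ to $C'$ by the moves in the proof of Theorem I.2. By Observation 2.5(a), none of them involves the only box that contains $\varepsilon_0$. So they are also flips and transposes that join $C-\varepsilon_0$ to $C'-\varepsilon_0$. The total is at most $\frac58m^2n+6mn$, which proves (a) in this case.

For (b), replace each flip or transpose by a shift of the gap followed by the backbites of Lemma 4.6. Each of the $O(m^2n)$ moves then costs at most $mn+3$ backbites. A final shift returns the gap to $\varepsilon_0$. End of Case 1.

*CASE 2: $mn$ is odd.* Place $G$ with a side of $m$ vertices at the bottom. Move one end-vertex of $P$ to the boundary. By Proposition 4.1(iii), we can then move the other end-vertex to one of the two bottom corners. Hold it fixed there. This corner is now the exception in Proposition 4.1(iii), so the first end-vertex can be moved to the other bottom corner. We have used at most $3mn/2$ backbites. Do the same for $P'$.

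Add a new row of vertices below $G$, and use it to close each path into a Hamiltonian cycle. The enlarged grid has $p=m$ and $q=n+1$, so $q$ is even and $p\le q$. Both cycles contain its whole bottom side.

Join the two cycles by the moves in the proof of Theorem I.2. By Observation 2.5(b), these moves involve only boxes of $G$. So they are flips and transposes that join the two paths. The total is at most
$$3mn+\tfrac58m^2(n+1)+2m(n+1)\ \le\ \tfrac58m^2n+8mn .$$
End of Case 2. $\square$

## 5 Conclusion

### 5.1 Summary of results

A Hamiltonian cycle that is not flat always admits a flip at a box of extreme height. Each such flip brings the cycle closer to the flat cycles, which are described by spanning trees. This gives the double-switch diameter up to an error of $3mn$, and it shows that flips and transposes achieve the optimal order $m^2n$. For paths, an Euler count on the set of reachable end-vertices shows that $O(mn)$ backbites reduce the problem to one about cycles.

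### 5.2 Extensions and future work

Three questions remain open.

1. Do backbites alone connect the Hamiltonian paths when $m$ and $n$ are both odd? Our simulation of flips and transposes shifts a gap around a Hamiltonian cycle, and such grids have none.
2. What is the true order of the diameter for paths? The argument of Section 3 does not apply to backbites, and we do not claim that the bounds in Theorem I.3 are sharp.
3. What is the leading term of the diameter for cycles when only flips and transposes are allowed? Theorems I.1 and I.2 place it between $m^2(3n-m)/24$ and $\frac58m^2n$.
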